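\documentclass[tbtags,reqno]{amsart}

\usepackage{amsthm,amsfonts,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{property}[theorem]{Property}

\DeclareMathOperator{\cocharge}{cocharge}
\DeclareMathOperator{\shape}{shape}
\DeclareMathOperator{\stat}{Stat}
\DeclareMathOperator{\dv}{dv}
\newcommand{\stab}{\mathcal T}

\begin{document}

\title[The domino statistic for $2$ part Macdonald polynomials]
{A short proof of the tableaux formula for two part Macdonald polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Lapointe and Morse expressed the $q,t$-Kostka polynomials of a two part
partition through the cocharge and the domino vector of standard tableaux.
We give a short proof of their formula. We show that certain cyclic
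rotations of a permutation leave its domino vector unchanged. A
sign-reversing involution then reduces the formula to tableaux of hook
shape, where the sum factors.
\end{abstract}

\maketitle

\section{Introduction}

The $q,t$-Kostka polynomials $K_{\mu\lambda}(q,t)$ are the coordinates of the
Macdonald polynomial $J_\lambda[X;q,t]$ in the basis $\{S_\mu[X(1-t)]\}_\mu$.
Their positivity was conjectured by Macdonald \cite{Ma} and proved by Haiman
\cite{Ha}. For $\lambda$ with at most two rows or two columns, Stembridge
\cite{Ste} proved that they are polynomials, and Fishel \cite{Fi} deduced
positivity from his formula by means of rigged configurations. Statistics on
standard tableaux were then found by Zabrocki \cite{Za}, using a vertex
operator, and by Lapointe and Morse \cite{LM}, using creation operators.
Another two column rule appears in \cite{HHL}, and the recent preprints
\cite{GGQZ,JJL} give tableaux formulas for every $\lambda$. The weights in
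these later works are defined differently from those of \cite{LM}. Our
subject is the formula of Lapointe and Morse \cite[Theorem 27]{LM}, with
exactly their statistic. Their proof, the only one we know of, establishes one
$q$-commutation relation for the two halves of a creation operator and a second
for operators on tableaux. The second rests on two computer verifications,
of 30 and 60 cases. The two sides are then matched through the
Lascoux--Sch\"utzenberger charge formula for Hall--Littlewood polynomials.

The proof given here uses none of these ingredients. Its new step is
Lemma~\ref{rot}, which says that the domino vector survives certain rotations
of a word. Besides the definition of $J_\lambda$, we need only Macdonald's
specialization formula, which amounts to the values of $K_{\mu\lambda}$ for
hooks $\mu$, and textbook facts on Schur functions and the
Robinson--Schensted correspondence. Several ideas are borrowed. The effect of
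rotation on cocharge, and its compatibility with the symmetric group action on
words, belong to the cyclage theory of Lascoux and Sch\"utzenberger
\cite{LS,LLT}. Proving a triangularity by a sign-reversing involution that
shifts a major index by one is the method of Haglund, Haiman and Loehr
\cite{HHL}. The algebraic reduction is in the spirit of \cite{Ste}, and we
claim no novelty for it.

The paper is arranged as follows. Section two fixes the notation for symmetric
functions, and section three gives a criterion for recognizing a two part
Macdonald polynomial. In section four we recall the domino vector and study it
under rotation and on hooks. The formula is stated and proved in section five.

\section{Definitions}

We follow \cite{Ma} for partitions: $|\lambda|$ is the sum of the parts of
$\lambda$, $\ell(\lambda)$ is their number, and $\leq$ is the dominance order.
Diagrams are drawn with the longest row at the bottom. Symmetric functions are
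taken over $\mathbb Q(q,t)$, in infinitely many variables $X=x_1+x_2+\cdots$.
Identities in $N$ variables follow by setting the others to zero. We write
$\Psi_k$, $e_k$, $h_k$ and $S_\lambda$ for the power sum, elementary, complete
and Schur functions, and $\langle\ ,\ \rangle$ for the scalar product making
the Schur functions orthonormal.

Let $X^t=X(1-t)$ and $X^q=X(1-q)$, so that $f[X^t]$ is the image of $f$ under
$\Psi_k\mapsto(1-t^k)\Psi_k$.\footnote{This is Macdonald's convention. In
\cite{LM} the alphabet $X^t$ is printed as $X(t-1)$, but $J_1=(1-t)S_1$ shows
that $X(1-t)$ is meant.} The addition formula for $e_k$ reads
\begin{equation}\label{ek}
e_k[X^q]=\sum_{a+b=k}(-q)^b\,e_a\,h_b\,,
\end{equation}
and Macdonald's scalar product is determined by
\begin{equation}\label{scal}
\langle f[X^t],g\rangle_{q,t}=\langle f,g[X^q]\rangle\,.
\end{equation}
The Macdonald polynomials $J_\lambda=J_\lambda[X;q,t]$ form the orthogonal basis
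for $\langle\ ,\ \rangle_{q,t}$ in which $J_\lambda$ is a combination of the
$S_\mu$ with $\mu\leq\lambda$, the coefficient of $S_\lambda$ being
$\prod_{s\in\lambda}(1-q^{\mathrm{arm}(s)}t^{\mathrm{leg}(s)+1})$. The
$q,t$-Kostka polynomials are defined by
$J_\lambda=\sum_\mu K_{\mu\lambda}(q,t)S_\mu[X^t]$.

Let $\Theta$ be the algebra morphism with values in $\mathbb Q(q,t)[u]$ that
sends $\Psi_k$ to $(1-u^k)/(1-t^k)$. Macdonald's specialization formula
\cite[VI, (6.17) and (8.8)]{Ma} states that
$\Theta J_\lambda=\prod_{(i,j)\in\lambda}(t^{i-1}-q^{j-1}u)$. For two parts,
this is
\begin{equation}\label{spec}
\Theta J_{d-\ell,\ell}
=\prod_{j=0}^{\ell-1}(t-q^ju)\prod_{j=0}^{d-\ell-1}(1-q^ju)\,.
\end{equation}
For $|\mu|=d\geq1$, we also have the classical evaluation
\begin{equation}\label{hookspec}
\Theta\, S_\mu[X^t]=S_\mu[1-u]=
\begin{cases}
(1-u)(-u)^r & \text{if $\mu$ is the hook $(d-r,1^r)$,}\\
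0 & \text{if $\mu$ is not a hook.}
\end{cases}
\end{equation}

\section{Algebraic Side}

Let $\mathcal V_d$ be the $\mathbb Q(q,t)$-span of the $J_{d-\ell,\ell}$ with
$0\leq \ell\leq d/2$.

\begin{proposition}\label{crit}
{\rm (i)} A homogeneous symmetric function $F$ of degree $d$ lies in
$\mathcal V_d$ if $\langle F,e_kg\rangle_{q,t}=0$ for all $k\geq3$ and all
symmetric functions $g$.

{\rm (ii)} The map $\Theta$ is injective on $\mathcal V_d$.
\end{proposition}

\begin{proof}
(i) Suppose $\ell(\lambda)\geq3$. Every $\mu\leq\lambda$ then has at least three
parts, so $J_\lambda$ vanishes in two variables. It therefore belongs to the
ideal generated by $e_3,e_4,\dots$, and so is orthogonal to $F$. Hence it does
not occur in the expansion of $F$ in Macdonald polynomials.

(ii) By \eqref{spec}, for $j\geq0$ the polynomial $\Theta J_{d-\ell,\ell}$
vanishes at $u=q^{-j}$ exactly when $j<d-\ell$. Given a nontrivial combination
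of these polynomials, take the largest $\ell$ that occurs and set
$u=q^{-(d-\ell)}$. Exactly one term is nonzero.
\end{proof}

\section{Tableaux Side}

\subsection{Definition and background}

A word $w=w_1\cdots w_n$ of length $|w|=n$ is standard if it is a permutation of
$1,\dots,n$. Its reversal is $w^R=w_n\cdots w_1$. A descent of a word is a
position $j$ with $w_j>w_{j+1}$. We identify a semi-standard tableau with the
word formed by its rows, read left to right starting with the top row. The
transpose of a standard tableau $\stab$ is $\stab^t$.

For a standard word $w$ of length $n$, put $\delta_i(w)=1$ if the letter $i+1$
is to the left of $i$, and $\delta_i(w)=0$ otherwise. In a standard tableau,
$\delta_i=1$ means that $i+1$ is in a higher row than $i$, and
$\delta_i(\stab^t)=1-\delta_i(\stab)$. The cocharge is
\begin{equation}\label{coch}
\cocharge(w)=\sum_{i=1}^{n-1}(n-i)\,\delta_i(w)\,.
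\end{equation}

We use three operations on words. If $w$ is standard and $\delta_1(w)=0$, then
$\bar w$ is obtained by lowering by one every letter other than $1$, so that
the subword $12$ becomes $11$. The operator $R_a$ erases all letters $a$.
Finally, suppose that a word contains the letter $a$ twice and the letter
$b=a+1$ once. The Lascoux--Sch\"utzenberger operator $\sigma_a$ \cite{LS}
rewrites the subword formed by these three letters, in place, by the rule
\begin{equation}\label{sigma}
aab\to abb\,,\qquad baa\to bab\,,\qquad aba\to bba\,.
\end{equation}

Let $P(w)$ and $Q(w)$ be the Robinson--Schensted insertion and recording
tableaux of $w$. The following facts are classical; see
\cite[Chapter 7 and its Appendix 1]{Sta} and \cite{LLT}.
\begin{enumerate}
\item[(R1)] The map $w\mapsto(P(w),Q(w))$ is a bijection from standard words to
pairs of standard tableaux of equal shape. We have
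$\delta_i(P(w))=\delta_i(w)$, so $P$ preserves cocharge. A position $j$ is a
descent of $w$ if and only if $\delta_j(Q(w))=1$.
\item[(R2)] $P(w^R)=P(w)^t$ for every standard word $w$.
\item[(R3)] The map $w\mapsto\bar w$ (which undoes a standardization), the
operator $\sigma_a$, and the erasure of all copies of the largest letter send
semi-standard tableaux to semi-standard tableaux and commute with $P$. The
first two preserve shapes.
\end{enumerate}

\subsection{The domino vector}

For a standard word $w$ of length $n\geq2$ with $\delta_1(w)=0$, let
\begin{equation}\label{partial}
\rho\, w=\sigma_{n-2}\cdots\sigma_2\sigma_1\,\bar w
\qquad\text{and}\qquad
\partial w=R_{n-1}\,\rho\, w\,.
\end{equation}
Each $\sigma_a$ passes the repetition from $a$ to $a+1$. Thus $\rho\,w$ contains
$1,\dots,n-2$ once each and $n-1$ twice, and $\partial w$ is standard of length
$n-2$.

\begin{definition}[\cite{LM}]\label{defdv}
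The domino vector $\dv(\stab)\in\{0,1\}^{\lfloor n/2\rfloor}$ of a standard
tableau with $n$ cells is empty if $n\leq1$. Otherwise,
\begin{equation}
\dv(\stab)=
\begin{cases}
\bigl(0,\dv(\partial\stab)\bigr) & \text{if $\delta_1(\stab)=0$,}\\
\bigl(1,\dv((\partial(\stab^t))^t)\bigr) & \text{if $\delta_1(\stab)=1$.}
\end{cases}
\end{equation}
\end{definition}

The maps $\stab\mapsto\partial\stab$ and $\stab\mapsto(\partial(\stab^t))^t$ are
the operators $\overset{*}{\mathbb B}{}_2^{(0)}$ and
$\overset{*}{\mathbb B}{}_2^{(1)}$ of \cite[Definition 14]{LM}, where $\bar w$ is
written $r_{(01\to11)}\tau_{-1}w$. By induction, transposing $\stab$ exchanges
the $0$'s and $1$'s of $\dv(\stab)$.

We extend the definition to standard words by $\dv(w)=\dv(P(w))$. By (R2),
reversing $w$ exchanges the $0$'s and $1$'s of $\dv(w)$. By (R1) and (R3),
\begin{equation}\label{rec}
\dv(w)=\bigl(0,\dv(\partial w)\bigr)\qquad\text{if }\delta_1(w)=0\,.
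\end{equation}

\begin{property}\label{rho}
Let $w$ be a standard word with $\delta_1(w)=0$.

{\rm (i)} The words $w$ and $\rho\,w$ have the same descents.

{\rm (ii)} Write $w=yc$ and $\rho\,w=y'c'$, where $c$ and $c'$ are letters. If
$c\geq3$, then $\rho(cy)=c'y'$.
\end{property}

\begin{proof}
(i) Passing to $\bar w$ alters only the comparison between $1$ and $2$, and
neither $12$ nor $11$ is a descent. Likewise $\sigma_a$ alters only comparisons
among the letters $a$ and $b$, and each rule in \eqref{sigma} preserves the
descents of the three letter subword.

(ii) Read the three letter subword around a circle. In each case of
\eqref{sigma}, the letter raised is the $a$ that comes just before $b$. Hence
$\sigma_a$ commutes with moving the last letter of a word to the front. Since
$c\geq3$, we have $\delta_1(cy)=0$, and $\overline{cy}$ is obtained from
$\overline{yc}$ by this move.
\end{proof}

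The next lemma is the heart of the proof.

\begin{lemma}\label{rot}
Let $x,y,z$ be words, possibly empty, and let $c$ be a letter such that $xyzc$
is standard. Suppose that $cx$ is decreasing, $zc$ is increasing and
$|x|+|z|\geq2$. Then
\begin{equation}
\cocharge(cxyz)=\cocharge(xyzc)+1
\qquad\text{and}\qquad
\dv(cxyz)=\dv(xyzc)\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $n=|xyzc|$. Since $c$ exceeds all letters of $x$ and $z$, we have $c\geq3$.
Moving $c$ to the front changes $\delta_{c-1}$ from $0$ to $1$, changes
$\delta_c$ from $1$ to $0$ if $c<n$, and fixes the other $\delta_i$. By
\eqref{coch}, the cocharge grows by $(n-c+1)-(n-c)=1$.

We prove the second identity by induction on $n$. The two words have the same
$\delta_1$. Their reversals are $z^Ry^Rx^Rc$ and $cz^Ry^Rx^R$, which again
satisfy the hypotheses, so we may assume that $\delta_1=0$. By \eqref{rec}, it
suffices to show that $\partial(cxyz)$ and $\partial(xyzc)$ have the same domino
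vector. Property~\ref{rho}(ii) gives
\begin{equation}
\rho(cxyz)=c'x'y'z'\qquad\text{and}\qquad\rho(xyzc)=x'y'z'c'\,,
\end{equation}
where each primed factor has the length of the unprimed one. By
Property~\ref{rho}(i), applied to each of the two words, $c'x'$ is decreasing
and $z'c'$ is weakly increasing. Now erase the two letters $n-1$.

If $c'=n-1$, the two words become equal and we are done. If $c'<n-1$, then no
letter of $x'$ or $z'$ is erased, as these letters are at most $c'$. We obtain
the standard words $c'x'y''z'$ and $x'y''z'c'$, where $y''=R_{n-1}y'$. They have
length $n-2$ and satisfy the hypotheses, so induction applies.
\end{proof}

\noindent{\it Example:}\quad With $c=4$, $x=1$, $y=256$ and $z=3$, both cases of
the proof occur:
\begin{equation}
\begin{split}
&412563\xrightarrow{\ \rho\ }412553\xrightarrow{R_5}4123
\xrightarrow{\ \rho\ }3123\xrightarrow{R_3}12\,,\\
&125634\xrightarrow{\ \rho\ }125534\xrightarrow{R_5}1234
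\xrightarrow{\ \rho\ }1233\xrightarrow{R_3}12\,.
\end{split}
\end{equation}
The two words have domino vector $(0,0,0)$, and cocharges $3$ and $2$.
\smallskip

For $v\in\{0,1\}^{\lfloor d/2\rfloor}$ we set, summing over standard tableaux,
\begin{equation}
F_v^{d}=\sum_{|\stab|=d,\ \dv(\stab)=v}
q^{\cocharge(\stab)}\,S_{\shape(\stab)}[X^t]\,.
\end{equation}

\begin{proposition}\label{inV}
Every $F_v^{d}$ belongs to $\mathcal V_d$.
\end{proposition}

\begin{proof}
We apply Proposition~\ref{crit}(i). Use \eqref{scal} and \eqref{ek}, and expand
$g[X^q]$ in products $h_\alpha=h_{\alpha_1}\cdots h_{\alpha_r}$. It then suffices
to show, for $k\geq3$ and $|\alpha|=d-k$, that
\begin{equation}\label{goal}
\sum_{|\stab|=d,\ \dv(\stab)=v}q^{\cocharge(\stab)}
\sum_{a+b=k}(-q)^b\,\langle S_{\shape(\stab)},\,e_ah_\alpha h_b\rangle=0\,.
\end{equation}
Cut $1,\dots,d$ into consecutive blocks of sizes $a,\alpha_1,\dots,\alpha_r,b$.
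By the Pieri rule, the scalar product in \eqref{goal} counts the standard
tableaux $Q$ with the shape of $\stab$ such that $\delta_j(Q)=1$ when $j$ and
$j+1$ are both in the first block, and $\delta_j(Q)=0$ when they share any other
block. By (R1), it therefore counts the words $w$ with $P(w)=\stab$ that decrease
on the first block of positions and increase on each of the others. The left
side of \eqref{goal} is thus
\begin{equation}\label{signed}
\sum_{(x,y,z)}(-q)^{|z|}\,q^{\cocharge(xyz)}\,.
\end{equation}
Here $xyz$ is standard with domino vector $v$, the word $x$ is decreasing, $z$ is
increasing, $|x|+|z|=k$, and $y$ is a concatenation of increasing words of
lengths $\alpha_1,\dots,\alpha_r$.

The largest letter $c$ of $xz$ either begins $x$ or ends $z$. Move it to the
other of these two places. Since $k\geq3$, Lemma~\ref{rot} shows that the domino
vector is still $v$. The terms of \eqref{signed} are thereby matched in pairs
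\begin{equation}
(c\,x_0,\,y,\,z_0)\longleftrightarrow(x_0,\,y,\,z_0\,c)\,.
\end{equation}
By the same lemma, the left member has one more unit of cocharge, while the
right member has one more factor $-q$. Each pair cancels.
\end{proof}

It remains to find the domino vector of a hook.

\begin{lemma}\label{hook}
If $\stab$ is a standard tableau of hook shape with $n$ cells, then
\begin{equation}
\dv(\stab)=\bigl(\delta_1(\stab),\dots,\delta_{\lfloor n/2\rfloor}(\stab)\bigr)\,.
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n\leq1$ being trivial. Transposition exchanges
$0$ and $1$ on both sides, so we may assume that $\delta_1(\stab)=0$. Call the
part of a hook above its bottom row the leg. In a standard hook, $\delta_i=1$
exactly when $i+1$ is in the leg.

By (R3), each word met in the computation of $\rho\,\stab$ is a semi-standard
tableau with the shape of $\stab$. Such a word strictly decreases and then weakly
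increases, so the case $aba$ of \eqref{sigma} never arises. In the other two
cases, $\sigma_a$ raises the second $a$. This letter is not in the leg, because
the leg is a prefix of the word with distinct letters. Hence no $\sigma_a$
changes the leg. The leg of $\partial\stab$ is therefore that of $\stab$ with all
letters lowered by one, and with $n-1$ then erased if present. This gives
$\delta_i(\partial\stab)=\delta_{i+1}(\stab)$ for $1\leq i\leq n-3$, and the
induction hypothesis for $\partial\stab$ completes the proof.
\end{proof}

\section{The statistic for Macdonald polynomials in 2 parts}

For a vector $v$ with at least $\ell$ entries, put
$|v|_\ell=\sum_{i=1}^{\ell}v_i$ and $n(v)_\ell=\sum_{i=1}^{\ell}(i-1)v_i$.

\begin{theorem}[Lapointe and Morse]\label{main}
Let $m,\ell\geq0$, $\epsilon\in\{0,1\}$ and $d=2m+2\ell+\epsilon$. Then
\begin{equation}\label{formula}
J_{2m+\ell+\epsilon,\ell}[X;q,t]
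=\sum_{|\stab|=d}\stat(\stab)\,S_{\shape(\stab)}[X^t]\,,
\end{equation}
where the sum runs over the standard tableaux with $d$ cells and
\begin{equation}
\stat(\stab)=q^{\cocharge(\stab)}\,
q^{(1-d)|\dv(\stab)|_\ell+2n(\dv(\stab))_\ell}\,t^{\ell-|\dv(\stab)|_\ell}\,.
\end{equation}
\end{theorem}

\begin{proof}
The case $d=0$ is trivial, so let $d\geq1$. The left side of \eqref{formula} is
$J_{d-\ell,\ell}$. The right side, say $F$, is a linear combination of the
$F_v^d$, so it lies in $\mathcal V_d$ by Proposition~\ref{inV}. By
Proposition~\ref{crit}(ii), we need only check that
$\Theta F=\Theta J_{d-\ell,\ell}$.

By \eqref{hookspec}, only hooks contribute to $\Theta F$. Each sequence
$(\delta_1,\dots,\delta_{d-1})\in\{0,1\}^{d-1}$ comes from exactly one standard
hook $\stab$, whose leg has $r=\sum_i\delta_i$ cells. Since
$(d-i)+(1-d)+2(i-1)=i-1$, Lemma~\ref{hook} and \eqref{coch} give
\begin{equation}
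(-u)^r\,\stat(\stab)=\prod_{i=1}^{\ell}t^{1-\delta_i}(-q^{i-1}u)^{\delta_i}
\prod_{i=\ell+1}^{d-1}(-q^{d-i}u)^{\delta_i}\,.
\end{equation}
Summing over all the sequences, we obtain
\begin{equation}
\Theta F=(1-u)\prod_{i=1}^{\ell}(t-q^{i-1}u)\prod_{i=\ell+1}^{d-1}(1-q^{d-i}u)\,,
\end{equation}
which is the product in \eqref{spec}.
\end{proof}

Positivity follows as well. The function $K_{\mu\lambda}(q,t)$ has no pole at
$q=0$, where it is a Kostka--Foulkes polynomial \cite[VI, \S8]{Ma}. The monomials
$\stat(\stab)$ cannot cancel, so none of them contains a negative power of $q$.
Thus $K_{\mu\lambda}(q,t)\in\mathbb N[q,t]$ when $\ell(\lambda)\leq2$.
\smallskip

\noindent{\it Example:}\quad Write $S_\mu$ for $S_\mu[X^t]$. The ten standard
tableaux with four cells give
\begin{equation}
\begin{aligned}
F^4_{00}&=S_4+qS_{31}+q^2S_{22}\,, &\qquad F^4_{01}&=q^2S_{31}+q^3S_{211}\,,\\
F^4_{11}&=q^4S_{22}+q^5S_{211}+q^6S_{1111}\,, & F^4_{10}&=q^3S_{31}+q^4S_{211}\,,
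\end{aligned}
\end{equation}
and the theorem yields
\begin{equation}
\begin{split}
J_{2,2}&=t^2F^4_{00}+tq^{-1}F^4_{01}+tq^{-3}F^4_{10}+q^{-4}F^4_{11}\\
&=t^2S_4+(t+qt+qt^2)S_{31}+(1+q^2t^2)S_{22}\\
&\qquad+(q+qt+q^2t)S_{211}+q^2S_{1111}\,.
\end{split}
\end{equation}

\noindent{\it Remark:}\quad The two main intermediate results of \cite{LM} were
not needed above, but they come out of the same argument. Let
$k=\lfloor d/2\rfloor$. By \eqref{hookspec} and Lemma~\ref{hook},
\begin{equation}\label{thetaF}
\Theta F_v^d=\prod_{i=1}^{k}(-q^{d-i}u)^{v_i}\prod_{j=0}^{d-k-1}(1-q^ju)\,.
\end{equation}
Since $\Theta$ is injective on $\mathcal V_d$, replacing consecutive entries
$0,1$ of $v$ by $1,0$ multiplies $F_v^d$ by $q$. This is the $q$-commutation
relation \cite[Proposition 25]{LM} for which the computer was used.

Next consider the creation operator $B_2:J_{a,b}\mapsto J_{a+1,b+1}$. In
\cite{LM} it is written on $\mathcal V_d$ as $tB_2^{(0)}+q^{-d-1}B_2^{(1)}$,
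where the $B_2^{(s)}$ have matrices free of $t$ in the basis
$\{S_\lambda[X(1-t)/(1-q)]\}_{\ell(\lambda)\leq2}$. The images of this basis
under $\Theta$ are also free of $t$. By \eqref{spec}, we have
$(\Theta B_2f)(u)=(t-u)(1-u)\,(\Theta f)(qu)$ for $f\in\mathcal V_d$. Comparing
powers of $t$ for $f$ in this basis, and extending linearly, gives
\begin{equation}
(\Theta B_2^{(s)}f)(u)=(-q^{d+1}u)^s(1-u)\,(\Theta f)(qu)\,,\qquad s\in\{0,1\}\,.
\end{equation}
Together with \eqref{thetaF}, this shows that
$B_2^{(s)}F_v^d=F_{(s,v)}^{d+2}$. Hence
$F_v^d=B_2^{(v_1)}\cdots B_2^{(v_k)}J_{d-2k}$, which is
\cite[Theorem 26]{LM}.

\end{document}
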